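\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\K{\mathbb K}
\def\F{\mathbb F}
\def\cK{\mathcal K}
\def\PG{\mathrm{PG}}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title{Linearity of $k$-nets in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$k$-net} of order $n$ in $\PG(2,\K)$ is a family of $k$ disjoint classes of $n$ lines in which the common point of two lines of different classes always lies on exactly one line of each class. In characteristic $0$ one has $k\le 4$. In characteristic $p$, finite vector spaces of linear forms provide \emph{linear} $k$-nets with $k$ arbitrarily large, all of $p$-power order. In this paper we study $k$-nets with $k\ge 6$ over an arbitrary field, without assuming that the characteristic is large compared with $n$ or that the net comes from a group. We show that the characteristic $p$ divides $n$. For $p\ge5$ we obtain a complete classification when no $p(p-1)$ lines of a class are concurrent: whatever its order, the net is linear. It is also linear whenever $n\le p(p-1)^2$ or $k\ge 3+\sqrt n/2$. For $p\ge 7$, and with no further hypothesis, $n$ lies within a factor $1+O(1/p)$ of a power of $p$.
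\end{abstract}

\section{Introduction}
A finite $k$-net of order $n$ is the geometric form of a set of $k-2$ mutually orthogonal latin squares. The nets embedded in a projective plane $\PG(2,\K)$ over a field are also objects of algebraic geometry, since their classes are completely reducible members of a pencil of curves; see \cite{FY,PY,Y04}. In characteristic $0$ they exist only for $k\le 4$; see \cite{St,Y09,KNPk}. For $k=4$, a proof of the conjectured uniqueness of the Hesse net was proposed in \cite{BK}. The $3$-nets coordinatized by a group were classified in \cite{KNP3}, and those in perspective position by Bogya, Korchm\'aros and Nagy \cite{BKN}. These two papers also cover characteristic $p>n$, up to a few possible exceptions.

Much less is known about nets with many classes in positive characteristic. Korchm\'aros, Nagy and Pace \cite{KNPk} proved that $k\le 4$ if $p>3^{\varphi(n^2-n)}$, where $\varphi$ is Euler's function. They also proved that $n$ is a power of $p$ if $k\ge4$ and the lines of one class are concurrent. Their examples with $k\ge 5$ arise from affine subplanes and from a construction of Lunardon, and all of them have the following form.

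We take $\K$ algebraically closed and $n\ge 2$ throughout. A $k$-net $\lambda=(\lambda_1,\ldots,\lambda_k)$ is \emph{linear} if there are a finite subfield $\F$ of $\K$, an $\F$-vector space $U$ consisting of $n$ linear forms, two further linear forms $e_1,e_2$, and distinct points $(\alpha_i:\beta_i)$ of $\PG(1,\F)$, such that $\lambda_i$ consists of the lines
\[\alpha_ie_1+\beta_ie_2+u=0,\qquad u\in U.\]
The order of a linear net is a power of $p$, and each of its $3$-subnets is coordinatized by an elementary abelian group.

In this paper we ask whether every embedded net with many classes is linear. A \emph{node} of $\lambda$ is a point $\nu$ lying on at least two lines of the same class, and the number $m_\nu$ of these lines is its \emph{multiplicity}. Our main result is the following theorem.

\begin{theorem}\label{main}
Let $\lambda$ be a $k$-net of order $n$ embedded in $\PG(2,\K)$, with $k\ge 6$. Then $\K$ has positive characteristic $p$, and $p$ divides $n$. If $p\ge5$, there is a power $q\ge p$ of $p$ with the following properties.
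\begin{itemize}
\item[\rm(i)] $q$ divides $n$, $k\le q+2$, and the multiplicity of every node is $0$ or $1$ modulo $q$.
\item[\rm(ii)] If every node has multiplicity less than $(p-1)q$, then $\lambda$ is linear. In particular, $n$ is then a power of $p$.
\end{itemize}
\end{theorem}

Thus, for $k\ge 6$, the exponential condition of \cite{KNPk} can be replaced by $p\nmid n$. The hypothesis in (ii) puts no bound on the order: it holds for the linear nets of Example~\ref{ex}, whose order is any power of $q$. Theorem~\ref{main} has the following consequence, which does not refer to $q$.

\begin{corollary}\label{cor}
In characteristic $p\ge5$, a $k$-net of order $n$ with $k\ge6$ is linear in each of the following cases:
\begin{itemize}
\item[\rm(a)] no $p(p-1)$ lines of a class are concurrent;
\item[\rm(b)] $n\le p(p-1)^2$, which covers all such nets in the planes of order $p$ and $p^2$;
\item[\rm(c)] $k\ge 3+\sqrt n/2$.
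\end{itemize}
\end{corollary}

With no hypothesis on the nodes, the order is still forced to be close to a power of the characteristic.

\begin{theorem}\label{order}
If a $k$-net of order $n$ with $k\ge6$ is embedded in a projective plane over a field of characteristic $p\ge7$, then for some integer $r\ge1$
\[\frac{p-2}{p}\,p^r<n\le\frac{p-2}{p-3}\,p^r .\]
\end{theorem}

We expect the hypothesis in Theorem~\ref{main}(ii) to be unnecessary, but we have not been able to remove it. For $p=2,3$ we prove only that $p\mid n$. Our arguments give nothing new for $k=5$, and the Hesse net of order $3$ shows that the conclusions fail for $k=4$.

Two ingredients are adapted from characteristic $0$. The count of singular points in Proposition~\ref{div} is a version of the Euler characteristic argument in \cite{Y04}, and the count of inflections in Lemma~\ref{hess} follows \cite{PY}. The equations obtained in Section~\ref{modulus} have the shape known for non-reflexive curves from the work of Pardini \cite{Pa} and Hefez \cite{He}. The main new tool is Proposition~\ref{step}, a differential equation for polynomial maps of small degree that send each line of the net to a Frobenius image of its coefficient vector. There is an analogy with the linearity conjecture for small blocking sets, whose recent treatment by Sziklai \cite{Sz} also uses Frobenius-twisted polynomial matrices and ends by choosing compatible representatives. We do not use that result.

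Theorem~\ref{main} follows from Propositions~\ref{div}, \ref{form}, \ref{bound} and \ref{linear}. Corollary~\ref{cor} is proved at the end of Section~\ref{small}, and Theorem~\ref{order} in Section~\ref{secorder}.

\section{The pencil of a $k$-net}
Let $x=(x_0,x_1,x_2)$ be homogeneous coordinates. The same letter $a$ denotes a linear form, its coefficient vector, and the line $a\cdot x=0$. A \emph{vector of forms} is a triple of forms of equal degree. Dot and cross products are the usual formal ones, and powers of vectors are taken componentwise. For a pair $X_1,X_2$ of forms or vectors and for $t=(t_1,t_2)$, we write $X_t=t_1X_1+t_2X_2$.

Let $F_1$ and $F_2$ be the products of the lines of $\lambda_1$ and of $\lambda_2$. These curves meet transversally in $n^2$ points, the \emph{points of the net}. By Noether's theorem \cite[Chapter 5]{Fu}, a form vanishing at all these points belongs to the ideal $(F_1,F_2)$. Hence the product of the lines of $\lambda_i$ is $F_{\tau_i}$, for pairwise non-proportional $\tau_1,\ldots,\tau_k\in\K^2$. For $a\in\lambda_i$ put $\Phi_a=F_{\tau_i}/a$. Then
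\begin{equation}\label{grad}
\nabla F_{\tau_i}=\Phi_a\,a\qquad\text{on the line }a.
\end{equation}
On this line, $\Phi_a$ vanishes exactly at the nodes, with order $m_\nu-1$ at $\nu$. A node of one class lies on no line of another class.

At a point $P$ of the net the vectors $\nabla F_1(P)$ and $\nabla F_2(P)$ are independent, and the lines through $P$ are the $\nabla F_{\tau_i}(P)$. Their cross-ratios are therefore those of the $\tau_i$. This is the constant cross-ratio property of \cite{KNPk}.

Let $c$ be the greatest common divisor of the components of $F_1\nabla F_2-F_2\nabla F_1$, and put
\[F_1\nabla F_2-F_2\nabla F_1=c\,\omega,\qquad f=n-1-\deg c .\]
The vector $\omega$ has degree $n+f$ and satisfies $x\cdot\omega=0$. On each line $a$ of the net it is a multiple of $a$.

\begin{lemma}\label{factor}
\begin{itemize}
\item[\rm(i)] The form $c$ vanishes at no point of the net, and $\nabla F_t=c\,w_t$ for vectors of forms $w_1,w_2$ of degree $f$ whose six components have no common factor. If $\deg c>0$, then $n=0$ in $\K$.
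\item[\rm(ii)] Let $H$ be a factor of $c$ and let $a$ be a line of the net. Then $H$ meets $a$ only in nodes and is not tangent to $a$, so that $\sum_{\nu\in a}\mult_\nu H=\deg H$. The integers $z_\nu=m_\nu-1-\mult_\nu c$ are positive, and $\sum_{\nu\in a}z_\nu=f$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Near a point $P$ of the net the two gradients are independent, so $P$ is an isolated zero of $c\,\omega$. Hence $c(P)\ne0$ and $\omega(P)=0$. Noether's theorem gives $\omega=F_1w_2-F_2w_1$, whence
\[F_1(\nabla F_2-c\,w_2)=F_2(\nabla F_1-c\,w_1).\]
Both brackets have degree $n-1$, so both vanish. A common factor of $w_1,w_2$ would divide $\omega$. By Euler's relation, $c$ divides $nF_1$ and $nF_2$, which gives the last assertion.

(ii) By \eqref{grad}, $c$ meets $a\in\lambda_i$ only in nodes. At a node $\nu\in a$, the vector $\nabla F_{\tau_i}=c\,w_{\tau_i}$ has order at least $m_\nu-1$, and its restriction to $a$ has order exactly $m_\nu-1$. Thus restriction to $a$ increases the order of neither factor. In particular, $w_{\tau_i}$ has order $z_\nu$ at $\nu$. This order is positive because $w_{\tau_i}(\nu)$ is a multiple of two different lines. The two sums follow from B\'ezout's theorem.
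\end{proof}

\begin{lemma}\label{CS}
Suppose that real numbers $h_\nu$ are attached to the nodes of $\ell$ classes, and that $\sum_{\nu\in a}h_\nu=h$ for every line $a$ of these classes. If all nodes have multiplicity at least $m$, then
\[\sum_\nu h_\nu^2\ge \ell\,\frac{m-1}{m}\,\frac{n}{n-1}\,h^2 .\]
\end{lemma}

\begin{proof}
We have $\sum m_\nu h_\nu=\ell nh$ and $\sum m_\nu(m_\nu-1)=\ell n(n-1)$. The latter gives $\sum m_\nu^2\le \frac m{m-1}\ell n(n-1)$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{div}
If all nodes have multiplicity at least $m$, then
\begin{equation}\label{fbound}
\Bigl(k\,\frac{m-1}{m}-1\Bigr)f<2(n-1).
\end{equation}
If $k\ge 6$, then $\K$ has positive characteristic $p$ and $p\mid n$.
\end{proposition}

\begin{proof}
Put $d=n+f-1$. The vector $\omega$ is a section of $\Omega^1_{\mathbb P^2}(d+2)$ with isolated zeros. Counted with multiplicities, their number is the second Chern class $d^2+d+1$. Each point of the net contributes at least $1$. At a node, $c\,\omega$ has order at least $m_\nu-1$, so the node contributes at least $z_\nu^2$. Therefore
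\[\sum_\nu z_\nu^2\le d^2+d+1-n^2=f^2+2(n-1)f+f-(n-1)\le f^2+2(n-1)f.\]
As $f>0$, Lemma~\ref{CS} gives \eqref{fbound}. For $k\ge6$ and $m=2$ it yields $f<n-1$, and Lemma~\ref{factor}(i) applies.
\end{proof}

Linear nets will be recognized by the following criterion.

\begin{lemma}\label{crit}
Suppose that three classes of a net can be represented by sets $A_1,A_2,A_3$ of $n$ linear forms each, with $A_1+A_2\subseteq A_3$. Then the net is linear.
\end{lemma}

\begin{proof}
We have $A_1+b=A_3$ for every $b\in A_2$. So the group $U$ of translations preserving $A_1$ contains $A_2-A_2$. Since $|U|\le n$, it follows that $|U|=n$, $A_1=e_1+U$ and $A_2=e_2+U$.

Let $\lambda_i$ be a class other than those of $A_1$ and $A_2$. By the constant cross-ratio property there is $\theta\in\K^*$ such that its line through $a\cap b$ is $a+\theta b$, for all $a\in A_1$ and $b\in A_2$. The polynomial $L(T)=\prod_{u\in U}(T+u)$ is additive, and $L(e_1+\theta b)\in\K F_{\tau_i}$ for each $b\in A_2$. Hence $L(\theta u)\in\K F_{\tau_i}$ for $u\in U$.

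If $u\neq0$, then $u$ divides $L(\theta u)$. But the line $u$ is not in $\lambda_i$, since it contains the node $e_2\cap(e_2+u)$. Thus $L(\theta u)=0$, that is, $\theta u\in U$. The scalars preserving $U$ form a finite field, and $\lambda_i$ is represented by $e_1+\theta e_2+U$.
\end{proof}

The next lemma is essentially the result of \cite{KNPk} on nets with a concurrent class.

\begin{lemma}\label{conc}
If $k\ge4$ and the lines of one class are concurrent, then the net is linear.
\end{lemma}

\begin{proof}
Let the lines of $\lambda_1$ pass through $O$, so that $\nabla F_1\cdot O=0$. For $i\ge2$ scale $F_{\tau_i}$ to the form $F_2+\theta_iF_1$, and represent the lines of $\lambda_i$ by forms with value $1$ at $O$. The line $a_i\in\lambda_i$ through a point $P$ of the net then satisfies $\nabla F_{\tau_i}(P)=(\nabla F_2(P)\cdot O)\,a_i$. Hence $a_2,a_3,a_4$ satisfy a linear relation whose coefficients are nonzero and independent of $P$. After rescaling the classes, Lemma~\ref{crit} applies.
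\end{proof}

\section{The modulus of a $k$-net}\label{modulus}
From now on $k\ge6$ and $p\ge5$. We write $\partial_v=\sum v_j\,\partial/\partial x_j$.

\begin{lemma}\label{hess}
There is a squarefree factor $N$ of $c$ such that all second partial derivatives of $N$, $NF_1$ and $NF_2$ vanish.
\end{lemma}

\begin{proof}
Put $Q(x,v)=\partial_v(\omega\cdot v)$. This is quadratic in $v$ and has degree $n+f-1$ in $x$. If $x$ and $v$ lie on the same line of the net, then $\omega(x+\varepsilon v)\cdot v=0$ for all $\varepsilon$, so $Q(x,v)=0$. For a constant vector $e$, the form $Q(x,\omega(x)\times e)$ therefore vanishes on all $kn$ lines. Its degree is $3(n+f)-1<6n$, so it is zero.

Consequently the irreducible polynomial $\omega(x)\cdot v$ divides $Q(x,v)$. Comparing degrees in $x$ gives $Q=0$. On the other hand, $\omega=F_1w_2-F_2w_1$ and $\nabla F_t=c\,w_t$ give
\[Q=F_1\,\partial_v(w_2\cdot v)-F_2\,\partial_v(w_1\cdot v).\]
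Since $f-1<n$, we obtain $\partial_v(w_t\cdot v)=0$. Hence $c\,\partial_v^2F_t=\partial_vc\;\partial_vF_t$.

Let $M=c^{(p-1)/2}$. Then $2\partial_vM/M=-\partial_vc/c$, and so
\[\partial_v^2(MF_t)=F_t\,\partial_v^2M .\]
The symmetry of the third derivatives of $MF_t$ now gives $\partial_lF_t\,\partial_i\partial_jM=\partial_jF_t\,\partial_i\partial_lM$. Each row of the Hessian matrix of $M$ is thus proportional both to $\nabla F_1$ and to $\nabla F_2$, and must be zero.

Let $N$ be obtained from $M$ by removing its largest $p$-th power factor. Then $N$ and $NF_t$ have zero Hessian matrix. If an irreducible form occurs in $N$ with exponent $e$, where $0<e<p$, this forces $e(e-1)=0$ in $\K$. So $N$ is squarefree.
\end{proof}

The components of $\nabla N$ and $\nabla(NF_t)$ are therefore $p$-th powers. The form $NF_1$ is squarefree, so its gradient is nonzero, and Euler's relation for this gradient gives $\deg(NF_1)\equiv1\pmod p$. Hence also $\deg N\equiv 1\pmod p$.

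The \emph{modulus} of the net is the largest power $q$ of $p$ such that all components of $\nabla(NF_1)$ and $\nabla(NF_2)$ are $q$-th powers. Write
\begin{equation}\label{defC}
\nabla(NF_l)=C_l^{\,q},\qquad NF_l=x\cdot C_l^{\,q}\qquad(l=1,2).
\end{equation}
The components of $C_1$ have no common factor, because $NF_1$ is squarefree.

\begin{proposition}\label{form}
\begin{itemize}
\item[\rm(i)] $N^{q-2}$ divides $c$. Every irreducible common factor of the components of $C_1\times C_2$ divides $c$.
\item[\rm(ii)] The components of $\nabla N$ are $q$-th powers, and $q\mid n$.
\item[\rm(iii)] At every node, the pair $(m_\nu,\mult_\nu N)$ is congruent to $(0,1)$ or $(1,0)$ modulo $q$. In particular $m_\nu\ge q$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) On the curve $N=0$ we have $C_l^{\,q}=F_l\nabla N$, so $N$ divides $C_1\times C_2$. Both assertions follow from
\[x\times(C_1\times C_2)^q=NF_2\,\nabla(NF_1)-NF_1\,\nabla(NF_2)=-N^2c\,\omega .\]

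(ii) Suppose that $\nabla N=C_0^{\,q'}$ with $p\le q'<q$, and that $C_0$ is not a $p$-th power. By (i), $N^{q-1}$ divides $\nabla N\times C_1^{\,q}=N\,\nabla N\times\nabla F_1$. Hence $N^2$ divides $C_0\times C_1^{q/q'}$.

Differentiating, we see that $C_0$ and all $\partial_jC_0$ are multiples of $C_1^{q/q'}$ along each component of $N$. So $N$ divides $C_0\times\partial_jC_0$, which has smaller degree and therefore vanishes. The components of $C_0$ have no common factor, as $N=x\cdot C_0^{\,q'}$ is squarefree. Thus $\partial_jC_0=0$ for all $j$, a contradiction.

It follows that $\deg N\equiv1\pmod q$. Since $n+\deg N\equiv1\pmod q$ by \eqref{defC}, $q$ divides $n$.

(iii) Take affine coordinates $\xi,\eta$ centered at a node $\nu$ of $\lambda_i$. A star will denote the homogeneous part of lowest degree. Both $N$ and $NF_{\tau_i}$ have the form $\xi A^q+\eta B^q+E^q$, and the three summands have no monomial in common. The lowest part of such a polynomial is either a $q$-th power or of degree $1$ modulo $q$. By Lemma~\ref{factor}(ii), each line of $\lambda_i$ through $\nu$ is a simple factor of $(NF_{\tau_i})^*$. So $m_\nu+\mult_\nu N\equiv1$, while $\mult_\nu N\equiv 0$ or $1$.
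\end{proof}

By \eqref{fbound} with $m=p$, we now have
\begin{equation}\label{fp}
f<\tfrac{10}{19}(n-1)\quad\text{for }p\ge5,\qquad\qquad f<\tfrac{14}{29}(n-1)\quad\text{for }p\ge7 .
\end{equation}
Since $p\mid n$, we also have $x\cdot w_t=0$. Hence
\[w_1\times w_2=\Delta\,x\]
for a form $\Delta$ of degree $2f-1$ that vanishes at no point of the net.

\section{Frobenius interpolations}
For $j\in\mathbb Z$ and a constant vector $v$, let $v^{[j]}$ be obtained by raising each coordinate of $v$ to the power $p^{-j}$. An \emph{interpolation of level $j$ and degree $D$} is a pair $V_1,V_2$ of vectors of forms of degree $D$, whose six components have no common factor, such that
\begin{itemize}
\item[(I1)] $V_1(P)$ and $V_2(P)$ are independent at every point $P$ of the net;
\item[(I2)] with $s_i=\tau_i^{[j]}$, the vector $V_{s_i}$ is a multiple of $a^{[j]}$ on every line $a\in\lambda_i$.
\end{itemize}
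By \eqref{grad}, the pair $w_1,w_2$ is an interpolation of level $0$, and $C_1,C_2$ is one of level $\log_pq$.

\begin{proposition}\label{step}
Let $V_1,V_2$ be an interpolation of degree $D$ with $2D+f\le n$. Then
\begin{equation}\label{dec}
V_s=F_{\Theta s}\,Z+g\,E_s\qquad\text{for all }s\in\K^2 .
\end{equation}
Here $\Theta\in\mathrm{GL}(2,\K)$, $g\neq0$ is a homogeneous rational function, $Z,E_1,E_2$ are vectors of such functions, and the components of $Z/g$, $E_1$ and $E_2$ are $p$-th powers.

If $Z\ne0$, then $\Theta s_i$ is proportional to $\tau_i$ for all indices $i$ with at most one exception. For an exceptional index, $Z$ is proportional to $V_{s_i}$.
\end{proposition}

\begin{proof}
Let $A,B$ be two components of $V_{s_i}$. On a line $a\in\lambda_i$ they are constant multiples of one form, so $A\nabla B-B\nabla A$ is a multiple of $a$ there. So is $w_{\tau_i}$. The cross product of these two vectors vanishes on $n$ lines and has degree $2D+f-1<n$. Hence it is zero.

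Pass to an affine chart, with function field $\cK$. The functions $F_1,F_2$ form a separating transcendence basis; let $\partial_1,\partial_2$ now be the corresponding derivations. Put $[t,s]=t_1s_2-t_2s_1$ and $\delta_t=t_1\partial_2-t_2\partial_1$, so that $\delta_tF_{t'}=[t,t']$. We have shown that $\delta_{\tau_i}V_{s_i}$ is a multiple of $V_{s_i}$.

Complete $V_1,V_2$ to a basis $V_1,V_2,V_3$ of $\cK^3$, and write
\[\delta_tV_s=V_{M(t)s}+\beta(t,s)V_3,\qquad \Psi(t,s)=[M(t)s,s].\]
The forms $\beta$ and $\Psi$ over $\cK$ have bidegrees $(1,1)$ and $(1,2)$. They vanish at the $k$ pairs $(\tau_i,s_i)$, whose first entries are pairwise non-proportional, as are their second entries.

A nonzero bilinear form vanishing at three of these pairs defines the graph of the projectivity which they determine. So it is a multiple of $[t,\Theta s]$ for a constant invertible $\Theta$. We claim that, for some such $\Theta$, the form $[t,\Theta s]$ divides both $\beta$ and $\Psi$.

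If $\beta=\Psi=0$, any $\Theta$ will do. If $\beta\neq0$, it provides a matrix $\Theta$ matching all $k$ pairs. The cubic $\Psi(\Theta s,s)$ then has $k$ zeros and vanishes, which proves the claim in this case.

Suppose that $\beta=0$ and $\Psi\ne0$. Write $\partial_lV_s=V_{M_ls}$ and $\Psi_l(s)=[M_ls,s]$, so that $\Psi=t_1\Psi_2-t_2\Psi_1$. The quadratics $\Psi_1,\Psi_2$ are not proportional, since otherwise $\Psi$ would vanish at no more than three pairs.

Assume that they are coprime. Then $\Psi$ is absolutely irreducible. Two curves of bidegree $(1,2)$ without a common component meet in at most four points. So the linear conditions imposed by the $k$ pairs, which have constant coefficients, determine $\Psi$ up to a factor. Hence the traceless parts of $M_1,M_2$ are $\mu T_1,\mu T_2$, with $\mu\in\cK^*$ and constant matrices $T_l$. Put $R=T_1T_2-T_2T_1$. The equation $\partial_1\partial_2=\partial_2\partial_1$ gives
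\[(\partial_1\mu)T_2-(\partial_2\mu)T_1+\mu^2R=0 .\]
Multiplying by $R$ and taking traces, we get $\operatorname{tr}R^2=0$, and so $\det R=0$. Two $2\times2$ matrices with singular commutator have a common eigenvector. This is a common zero of $\Psi_1$ and $\Psi_2$, a contradiction.

Thus $\Psi$ is the product of a linear form in $s$ and a bilinear form. The first factor vanishes at no more than one pair, so the second is a multiple of some $[t,\Theta s]$ vanishing at all the others. The claim is proved.

Write $\beta=\beta_0[t,\Theta s]$ and $\Psi=[t,\Theta s]\,[y,s]$ with $y\in\cK^2$. Then $M(t)s-[t,\Theta s]y$ is a multiple of $s$ for every $s$, and the multiplier is a linear form in $t$ alone. With $Z=V_y+\beta_0V_3$, this means that
\begin{equation}\label{ode}
dV_s=V_s\,\vartheta+Z\,dF_{\Theta s}
\end{equation}
for a rational $1$-form $\vartheta$. If $Z\ne0$, an exceptional index occurs only when $\beta=0$ and $[y,s_i]=0$. This proves the last two assertions of the proposition.

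It remains to integrate \eqref{ode}. Write $F_{\Theta s}=s_1u+s_2v$ for $s=(s_1,s_2)$. Let $\mathcal D_u,\mathcal D_v$ be the components of the operator $d-\vartheta$ with respect to $du,dv$. Then
\[\mathcal D_uV_1=\mathcal D_vV_2=Z,\qquad \mathcal D_vV_1=\mathcal D_uV_2=0.\]
The commutator $\mathcal D_u\mathcal D_v-\mathcal D_v\mathcal D_u$ is multiplication by a function $\chi$, which vanishes exactly when $\vartheta$ is closed. Applying it to $V_1$, $V_2$ and $Z$ in turn gives
\[\mathcal D_vZ=-\chi V_1,\qquad \mathcal D_uZ=\chi V_2,\qquad 3\chi Z=-\chi_uV_1-\chi_vV_2 .\]
If $\chi\ne0$, the last equation and \eqref{ode} yield
\[d(V_1\times V_2)=\Bigl(2\vartheta-\frac{d\chi}{3\chi}\Bigr)V_1\times V_2 .\]
This makes $\vartheta$ closed, a contradiction. Therefore $\chi=0$ and $dZ=Z\vartheta$.

Let $g$ be a nonzero component of $Z$, or of $V_1$ if $Z=0$. Then $\vartheta=dg/g$, and both $Z/g$ and $E_s=(V_s-F_{\Theta s}Z)/g$ have zero differential. Their components are therefore $p$-th powers. Homogenize $g$ to degree $D$ and $Z$ to degree $D-n$. Since $p\mid n$, this preserves the conclusion.
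\end{proof}

The \emph{$p$-support} of a nonzero homogeneous rational function is the product of the irreducible forms whose exponent in it is not divisible by $p$.

\begin{lemma}\label{supp}
In Proposition~\ref{step}, the $p$-support $G$ of $g$ divides both $V_1\times V_2$ and $\Delta$, and $cGZ$ is a vector of forms.
\end{lemma}

\begin{proof}
Let $\gamma$ be an irreducible form, and take an affine chart meeting the curve $\gamma=0$. Regard $w_t$ as the $1$-form $dF_t/c$. Differentiating \eqref{dec} gives
\[dV_s-V_s\,\frac{dg}g=cZ\,w_{\Theta s}.\]
Not all $w_t$ vanish along $\gamma$, and not all $V_s$ do. If $\gamma\nmid G$, it follows that $cZ$ is regular along $\gamma$.

If $\gamma\mid G$, then $cZ$ has a pole of order exactly one. Comparing polar parts gives $V_s\,d\gamma=Z_0\,w_{\Theta s}$ modulo $\gamma$, with a vector $Z_0\neq0$ independent of $s$. Along $\gamma$, all $V_s$ are thus multiples of $Z_0$, and all $w_t$ are multiples of $d\gamma$.
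\end{proof}

\begin{proposition}\label{bound}
The interpolation $C_1,C_2$ satisfies the hypothesis of Proposition~\ref{step}, and $Z\neq0$ in its decomposition. Moreover, $k\le q+2$.
\end{proposition}

\begin{proof}
By \eqref{fp}, $n-1\le\frac{19}9\deg c$. By Proposition~\ref{form}(i), $\deg N\le\frac13\deg c$. Hence
\[D=\frac{n-1+\deg N}q\le\frac{22}{45}\deg c,\]
and $2D+f\le \deg c+f<n$.

If $Z=0$, then $C_l=gE_l$. Since $C_1,C_2$ have no common factor, their components would be $p$-th powers, contrary to the choice of $q$. So $Z\ne0$, and $\Theta s_i$ is proportional to $\tau_i=s_i^{\,q}$ for at least $k-1$ indices. These $s_i$ are zeros of the nonzero binary form $[\Theta s,s^q]$ of degree $q+1$.
\end{proof}

\section{$k$-nets with nodes of small multiplicity}\label{small}
We now compare the lowest terms of \eqref{dec} at the nodes.

\begin{proposition}\label{linear}
If every node has multiplicity less than $(p-1)q$, then the net is linear.
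\end{proposition}

\begin{proof}
Take the decomposition \eqref{dec} of $C_1,C_2$. Call $\lambda_i$ \emph{regular} if $\Theta s_i$ is proportional to $\tau_i$. At least five classes are regular.

Let $\nu$ be a node of a regular class $\lambda_i$. Put $F=F_{\tau_i}$, $m=m_\nu$ and $\mu=\mult_\nu N$. By Proposition~\ref{form}(iii), $m\le(p-2)q+1$. By Proposition~\ref{form}(i) and Lemma~\ref{factor}(ii),
\[(q-2)\mu\le\mult_\nu c\le m-2<(q-2)q .\]
So $\mu<q$, and therefore $\mu\in\{0,1\}$. It follows that $m+\mu=q\rho+1$ with $1\le\rho\le p-2$.

Choose coordinates with $\nu=(0,0,1)$; this multiplies $C_1,C_2$ by one constant matrix. Let $\xi,\eta$ be the affine coordinates, and let $A,B$ be the first two components of $C_{s_i}$. We again use a star for lowest parts, extended multiplicatively to rational functions.

The form $N^*F^*$ is squarefree, by Lemma~\ref{factor}(ii) and $\mu\le1$. Hence \eqref{defC} shows that $A^*,B^*$ are coprime forms of degree $\rho$ with
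\begin{equation}\label{lead}
N^*F^*=\xi A^{*q}+\eta B^{*q}.
\end{equation}
As $\rho<p$, the map $(A^*:B^*)$ of the projective line is separable and tamely ramified. Thus
\[A^*dB^*-B^*dA^*=W\,(\xi\,d\eta-\eta\,d\xi),\]
where $W\ne0$ has degree $2\rho-2$ and each of its zeros has multiplicity at most $\rho-1$.

Since $\lambda_i$ is regular, \eqref{dec} expresses $A/g$ and $B/g$ as polynomials of degree at most one in $F$, whose coefficients are $p$-th powers. Consequently $A\,dB-B\,dA=g^2h^p\,dF$ for a rational function $h$. The lowest parts give
\begin{equation}\label{wr}
W\,(\xi\,d\eta-\eta\,d\xi)=g^{*2}h^{*p}\,dF^* .
\end{equation}
Contracting with $\xi\partial_\xi+\eta\partial_\eta$, we get $mF^*=0$. So $p\mid m$, whence $\mu=1$ and $m=q\rho$.

We may assume $N^*=\eta$. Then \eqref{lead} gives $dF^*=A^{*q}\,d(\xi/\eta)$, and \eqref{wr} becomes
\begin{equation}\label{W}
W=(g^*/N^*)^2\cdot(\text{a $p$-th power}).
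\end{equation}

Let $H$ be the $p$-support of $g/N$. It divides $c$, by Lemma~\ref{supp} and Proposition~\ref{form}(i). We claim that $H$ is constant.

Suppose that $\mult_\nu H=1$ at a node of a regular class. By \eqref{W}, exactly one linear form has exponent prime to $p$ in $W$. All exponents in $W$ are smaller than $p$, so $W$ has exactly one zero. This gives $0<2\rho-2\le\rho-1$, which is impossible.

Hence no number $h_\nu=\mult_\nu H$ equals $1$ at the nodes of the regular classes. For a reduced plane curve of degree $e$, the genus formula and B\'ezout's theorem give $\sum h_\nu(h_\nu-1)\le e(e-1)$. Taking $e=\deg H$ and using Lemmas~\ref{factor}(ii) and \ref{CS}, we obtain
\[5\cdot\tfrac45\,e^2\le\sum_\nu h_\nu^2\le2\sum_\nu h_\nu(h_\nu-1)\le 2e(e-1).\]
Thus $e=0$, as claimed.

Now \eqref{W} shows that $W$ is a $p$-th power, hence constant, at every node of a regular class. So $\rho=1$, $m_\nu=q$ and $\mult_\nu N=1$ at all these nodes. On a line $a$ of a regular class, the forms $\Phi_a$ and $N^{q-1}$ therefore have the same divisor. By \eqref{grad}, the linear form representing this line can be chosen so that
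\[\nabla F_{\tau_i}=N^{q-1}a\qquad\text{on the line }a.\]

Number the classes so that $\lambda_1,\lambda_2,\lambda_3$ are regular, and scale so that $\tau_3=\tau_1+\tau_2$. At each point $P$ of the net we have $N(P)\ne0$, so the chosen forms of the lines through $P$ satisfy $a_3=a_1+a_2$. Lemma~\ref{crit} shows that the whole net is linear.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{cor}]
Case (a) follows from $q\ge p$. In cases (b) and (c) we have
\[n\le(p-1)q(q-1),\]
because $q\ge p$ in case (b), and because $q\ge k-2$ and $p\ge5$ in case (c).

By Lemma~\ref{conc} we may assume that no class is concurrent. Given a node $\nu$, take a line of its class that misses $\nu$. This line contains at least $m_\nu$ nodes, each of multiplicity at least $q$. Hence $m_\nu(q-1)\le n-1$, and Proposition~\ref{linear} applies.

Finally, a line of the net contains $n$ points of the net and at least one node. So $n\le p^2$ in the planes of order $p$ and $p^2$.
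\end{proof}

\section{The order of a $k$-net}\label{secorder}
In this section $p\ge7$, and the nodes are arbitrary. Proposition~\ref{step} can then be applied repeatedly.

\begin{lemma}\label{next}
If there is an interpolation of level $j$ and degree $D$ with $2D+f\le n$, then there is one of level $j+1$ whose degree $D'$ satisfies
\[pD'\le D+n+f-2,\qquad 2D'+f\le n .\]
\end{lemma}

\begin{proof}
By Lemma~\ref{supp}, the expressions
\[cG\,(V_s-F_{\Theta s}Z)=cGg\,E_s\]
are vectors of forms, of degree at most $D+\deg c+\deg\Delta=D+n+f-2$.

At a point of the net, $cG$ does not vanish and these vectors equal $cGV_s$. For $s=s_i$ the vector is a multiple of $a^{[j]}$ on each line $a\in\lambda_i$. Indeed, by Proposition~\ref{step}, either $Z=0$, or $F_{\Theta s_i}$ vanishes on $a$, or $Z$ is proportional to $V_{s_i}$.

Divide the two vectors $cGgE_1$, $cGgE_2$ by their greatest common divisor, which vanishes at no point of the net. The ratios of their components are $p$-th powers, so the resulting components are $p$-th powers. Their $p$-th roots form an interpolation of level $j+1$, and the first inequality holds. By \eqref{fp} we have $f\le n/2$, whence
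\[D'\le\frac{3n+f}{2p}\le\frac n4\le\frac{n-f}2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
Consider the $\F_p$-algebra generated by the coefficients of the lines and by the inverses of all nonzero minors of their coefficient matrix. Reduction modulo a maximal ideal gives a net with the same incidences over a finite field. We may therefore assume that the coefficients of the lines and the $\tau_i$ lie in $\F_{p^J}$. The level of an interpolation then matters only modulo $J$.

Start from $C_1,C_2$ and apply Lemma~\ref{next} repeatedly. We obtain interpolations of all large levels $j$, with degrees $D_j$ satisfying $2D_j+f\le n$. The first inequality of the lemma shows that
\[D_j<\frac{n+f}{p-1}\qquad\text{for all sufficiently large }j.\]

Take such a $j$ divisible by $J$, and let $V_1,V_2$ be the interpolation. The vector $V_{\tau_i}\times w_{\tau_i}$ vanishes on $n$ lines and has degree less than $n$, so it is zero. Since $V_t\times w_t$ is quadratic in $t$, it vanishes identically. Hence the pair $V_1,V_2$ is proportional to $w_1,w_2$, and $D_j=f$.

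It follows that $f<n/(p-2)$, and so $(n+f)/(p-1)<n/(p-2)$. By periodicity, every level in $\mathbb Z$ admits an interpolation of degree less than $n/(p-2)$.

Define $r\ge1$ by
\[p^{r-1}<\frac{p-3}{p-2}\,n\le p^r ,\]
and put $\sigma=p^{r-1}$. The upper bound of the theorem holds by this choice. Let $V_1,V_2$ be an interpolation of level $-(r-1)$ and degree $D<n/(p-2)$.

On a line $a\in\lambda_i$ we have $V_{s_i}=\rho_a\,a^\sigma$, where $\rho_a$ is a binary form of degree $D$. As $x^\sigma\cdot a^\sigma=(x\cdot a)^\sigma$, the form $x^\sigma\cdot V_{s_i}$ vanishes on the $n$ lines of $\lambda_i$. Its degree is $\sigma+D<n$, so it is zero. Therefore
\[V_{s_1}\times V_{s_2}=S\,x^\sigma\]
for a form $S$ of degree $2D-\sigma$.

By (I1), $S$ does not vanish identically on a line $a\in\lambda_1$. The components of $x^\sigma$ have no common zero, so $\rho_a$ divides the restriction of $S$ to $a$. Thus $D\le2D-\sigma$, and
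\[p^{r-1}\le D<\frac n{p-2}.\qedhere\]
\end{proof}

We end with linear nets of every admissible order. They extend Lunardon's construction described in \cite{KNPk}.

\begin{example}\label{ex}
Let $q$ be a power of $p$ and let $r\ge1$. Choose linear forms $e_1,e_2,u_1,\ldots,u_r$ so that any three $\F_q$-linear combinations of them, with $\F_q$-independent coefficient vectors, are independent over $\K$. This amounts to the non-vanishing of finitely many nonzero polynomials, so it is possible.

Let $U$ be the $\F_q$-span of $u_1,\ldots,u_r$. The cosets $\alpha e_1+\beta e_2+U$, with $(\alpha:\beta)\in\PG(1,\F_q)$, form a $(q+1)$-net of order $q^r$. Indeed, the lines through the common point of two of its lines $a,b$ are among the $\F_q$-linear combinations of $a$ and $b$. Up to scalars, there is one such combination in each class when $a,b$ belong to different classes. When they belong to the same class, there are $q$ in that class and none in the others.

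Every node has multiplicity $q$, so for $p\ge5$ these nets satisfy the hypothesis of Theorem~\ref{main}(ii). For $r=1$ they have $k=n+1$, which shows that the bound $k\le q+2$ in Theorem~\ref{main}(i) cannot be lowered by more than one.
\end{example}

\begin{thebibliography}{99}
\bibitem{BK} A.~Bassa, A.~U.~\"O.~Ki\c{s}isel, The only complex $4$-net is the Hesse configuration, arXiv:2002.02660.
\bibitem{BKN} N.~Bogya, G.~Korchm\'aros, G.~P.~Nagy, Classification of $k$-nets, European J. Combin. 48 (2015), 177--185.
\bibitem{FY} M.~Falk, S.~Yuzvinsky, Multinets, resonance varieties, and pencils of plane curves, Compos. Math. 143 (2007), 1069--1088.
\bibitem{Fu} W.~Fulton, Algebraic Curves, Benjamin, New York, 1969.
\bibitem{He} A.~Hefez, Non-reflexive curves, Compositio Math. 69 (1989), 3--35.
\bibitem{KNP3} G.~Korchm\'aros, G.~P.~Nagy, N.~Pace, $3$-nets realizing a group in a projective plane, J. Algebraic Combin. 39 (2014), 939--966.
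\bibitem{KNPk} G.~Korchm\'aros, G.~P.~Nagy, N.~Pace, $k$-nets embedded in a projective plane over a field, Combinatorica 35 (2015), 63--74.
\bibitem{Pa} R.~Pardini, Some remarks on plane curves over fields of finite characteristic, Compositio Math. 60 (1986), 3--17.
\bibitem{PY} J.~V.~Pereira, S.~Yuzvinsky, Completely reducible hypersurfaces in a pencil, Adv. Math. 219 (2008), 672--688.
\bibitem{St} J.~Stipins, On finite $k$-nets in the complex projective plane, Ph.D. thesis, University of Michigan, 2007.
\bibitem{Sz} P.~Sziklai, The linearity conjecture, arXiv:2610.30503.
\bibitem{Y04} S.~Yuzvinsky, Realization of finite abelian groups by nets in $\mathbb P^2$, Compos. Math. 140 (2004), 1614--1624.
\bibitem{Y09} S.~Yuzvinsky, A new bound on the number of special fibers in a pencil of curves, Proc. Amer. Math. Soc. 137 (2009), 1641--1648.
\end{thebibliography}

\end{document}
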